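\documentclass[10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calM}{\mathcal M}
\newcommand{\calS}{\mathcal S}
\newcommand{\calV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The generalized 100 Swiss Francs problem]{The generalized 100 Swiss Francs problem in every size and rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the latent class model with \(r\) classes for an \(n\times n\) table whose diagonal entries equal \(s\) and whose other entries equal \(t\), where \(s>t>0\). We prove that the maximum likelihood estimates are exactly the matrices obtained by averaging the table over a partition into \(r\) parts of nearly equal size. For \(r=2\), this proves a conjecture of Fienberg, Hersh, Rinaldo and Zhou, which extends the 100 Swiss Francs problem of Sturmfels. The proof bounds the advantage of any competing matrix by a scalar function \(\Phi\) of the diagonal excess and shows that \(\Phi\) is monotone. We also find all positive critical points of rank two.
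\end{abstract}
\maketitle

\section{Background and motivation}

A latent class model explains the dependence between two discrete variables by a hidden variable with \(r\) states, given which they are independent. Fitting it to a table of counts is the same as approximating the table, in Kullback--Leibler divergence, by a matrix of nonnegative rank at most \(r\). The feasible set is not convex, and the likelihood usually has several local maxima. Iterative methods produce candidates, but they do not certify that a candidate is the global maximum.

The standard example of this difficulty is the \(4\times4\) table with \(4\) on the diagonal and \(2\) elsewhere \cite{PS}. The table is invariant under relabeling of the four categories. For \(r=2\), computations indicated that the best fit breaks this symmetry and groups the categories into two pairs. Sturmfels offered 100 Swiss Francs for a proof (see \cite{Stu}), and Zhu, Jiang and Gao found one \cite{ZJG}. Fienberg, Hersh, Rinaldo and Zhou \cite{FHRZ} conjectured the general pattern: for every \(n\), and every table with a constant diagonal exceeding a constant off-diagonal, the best two-class fit has two blocks, of sizes \(\lfloor n/2\rfloor\) and \(\lceil n/2\rceil\). This conjecture also appears in \cite{ZJG}.

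Much of the later work on rank-constrained likelihoods is algebraic. Critical points for small formats, including \(4\times4\) tables of the above shape, were computed in \cite{HRS}. A duality between critical points of complementary ranks was proved in \cite{DR}, and the boundary of the model and the fixed points of the EM algorithm were studied in \cite{KRS}. The number of complex critical points grows quickly with the size of the table, which limits any approach by enumeration. To our knowledge, the conjecture has remained open for general \(n\), as has the corresponding question for more classes.

We prove the conjecture, and we solve the problem for every number of classes. The plan is taken from Xia's work on two interacting urns \cite{Xia}. There, one freezes the quantity through which the coordinates interact and reduces the problem to a scalar function. The equilibrium equations, together with a comparison of two coordinates with their mean, show that this function is monotone in the parameter. The parameters that admit an exceptional state therefore form a downward closed set. Here we freeze the correlations of a competing matrix, optimize its diagonal, and let \(\Phi(\kappa)\) be its advantage over the block matrix when the relative diagonal excess is \(\kappa\). The equilibrium equations and a two-point comparison give \(\Phi'\le0\). Since \(\Phi(0)=0\), the set of parameters at which the competitor wins is empty. No result of \cite{Xia} is needed, and the estimates are specific to the present problem. Most of the work goes into the case where \(r\) does not divide \(n\).

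For two classes we obtain more. Once the two factors of the matrix are frozen, all coordinates of a critical point solve one scalar equation, as they do in \cite{Xia}. This equation has only three roots in the relevant interval, which yields a complete list of the positive critical points.

\section{Setting and main result}

Fix integers \(n\ge2\) and \(1\le r\le n\), and real numbers \(s>t>0\). Dividing a table by a constant does not change the maximizers of its likelihood, so we put
\[
 \kappa:=\frac{s-t}{t}>0,
 \qquad
 u_{ij}:=1+\kappa\delta_{ij},\qquad i,j\in[n]:=\{1,\dots,n\}.
\]
Let \(\calV_r\) be the set of nonnegative \(n\times n\) matrices of rank at most \(r\) whose entries sum to \(1\). The latent class model \(\calM_r\subseteq\calV_r\) consists of those that are sums of \(r\) nonnegative matrices of rank at most one. The likelihood of \(P=(p_{ij})\) is \(\prod_{i,j}p_{ij}^{u_{ij}}\). We do not assume that \(P\) is symmetric.

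Write \(m:=\lfloor n/r\rfloor\). A partition \(\calS\) of \([n]\) into \(r\) parts is \emph{balanced} if every part has size \(m\) or \(m+1\). For such a partition, define
\[
 K^{\calS}_{ij}:=
 \begin{cases}
 1+\kappa/|S|,&\text{if \(i\) and \(j\) lie in the same part \(S\)},\\
 1,&\text{otherwise},
 \end{cases}
 \qquad
 P^{\calS}:=\frac{K^{\calS}}{n(n+\kappa)}.
\]
The matrix \(P^{\calS}\) has only \(r\) distinct rows, so it belongs to \(\calM_r\).

\begin{theorem}\label{thm:main}
For all \(n\ge2\), \(1\le r\le n\) and \(\kappa>0\), the maximizers of the likelihood on \(\calV_r\) are exactly the matrices \(P^{\calS}\), where \(\calS\) is a balanced partition of \([n]\) into \(r\) parts. Consequently, the same is true on \(\calM_r\).
\end{theorem}

The case \(r=2\) is the conjecture of \cite{FHRZ}, and the case \((n,r,\kappa)=(4,2,1)\) is the 100 Swiss Francs problem. Proposition~\ref{prop:rank-two} below shows in addition that there are exactly \((3^n-2^{n+1}+1)/2\) positive critical points of rank two. Tables with \(s<t\) are not treated here.

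It is convenient to remove the normalization. For \(x>-1\), set
\[
 \chi(x):=x-\log(1+x),\qquad
 y(x):=\frac{x}{1+x},\qquad
 \omega(x):=\frac{x^2}{1+x}=x\chi'(x).
\]
Let \(\one\) be the all-ones vector and \(J=\one\one^\T\). We call a matrix \emph{positive} if all its entries are positive. For a positive matrix \(K=(k_{ij})\), with \(X=(x_{ij}):=K-J\), define
\begin{equation}\label{eq:ell}
 \ell(K):=\sum_{i,j}\bigl(u_{ij}\log k_{ij}-k_{ij}+1\bigr)
 =\kappa\sum_i\log(1+x_{ii})-\sum_{i,j}\chi(x_{ij}).
\end{equation}
The likelihood attains its maximum on the compact set \(\calV_r\), and every maximizer is positive. For positive \(P\in\calV_r\) and \(\lambda>0\),
\[
 \ell(\lambda P)=\sum_{i,j}u_{ij}\log p_{ij}+n(n+\kappa)\log\lambda-\lambda+n^2 .
\]
Hence \(P\mapsto n(n+\kappa)P\) is a bijection from the maximizers of the likelihood on \(\calV_r\) to the maximizers of \(\ell\) among positive matrices of rank at most \(r\).

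All balanced partitions give the same value
\[
 V_0(\kappa):=\ell(K^{\calS})
 =\sum_{S\in\calS}\left[|S|\,(|S|+\kappa)\log\left(1+\frac{\kappa}{|S|}\right)-\kappa|S|\right].
\]
This function satisfies
\begin{equation}\label{eq:V0}
 V_0(0)=0,\qquad
 V_0'(\kappa)=\sum_{S\in\calS}|S|\log\left(1+\frac{\kappa}{|S|}\right).
\end{equation}

\section{Freezing the correlations}

A positive matrix \(K\) is \emph{critical} if it is a critical point of \(\ell\) on the manifold of matrices with the same rank as \(K\). Every maximizer is critical. The tangent space consists of the matrices \(CK+KC'\), so criticality means
\begin{equation}\label{eq:critical}
 RK^\T=0,\qquad K^\T R=0,\qquad\text{where } R_{ij}:=\frac{u_{ij}}{k_{ij}}-1.
\end{equation}
The assertion about margins in the next lemma is standard (see \cite{HRS,ZJG}).

\begin{lemma}\label{lem:margins}
Let \(K\) be critical and \(X=K-J\). Then every row and column of \(K\) sums to \(n+\kappa\). Moreover, \(\rank X\le\rank K\), and \(x_{ii}>0\) for every \(i\).
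\end{lemma}

\begin{proof}
The diagonal entries of the two equations in \eqref{eq:critical} give the row and column sums. Thus \(\one\) belongs to the column space of \(K\), so \(\rank X\le\rank K\). It also belongs to the row space, so \(R\one=0\), that is, \(\sum_j1/k_{ij}=n-\kappa/k_{ii}\). Therefore
\[
 \sum_j\omega(x_{ij})=\sum_j\left(k_{ij}+\frac1{k_{ij}}-2\right)=\kappa\,y(x_{ii}).
\]
The left side is positive because \(\sum_jx_{ij}=\kappa\ne0\). Hence \(x_{ii}>0\).
\end{proof}

We call a symmetric matrix \(\rho\in[0,1]^{n\times n}\) \emph{admissible} if \(\rho_{ii}=1\) for all \(i\) and
\begin{equation}\label{eq:admissible}
 \sum_{i,j}\rho_{ij}^2v_iv_j\ge\frac1r\Bigl(\sum_iv_i\Bigr)^2
 \qquad\text{for all }v\in[0,\infty)^n.
\end{equation}
Given such a matrix, define for \(x\in[0,\infty)^n\)
\begin{equation}\label{eq:potential}
 z_{ij}:=\rho_{ij}\sqrt{x_ix_j},\qquad
 D(x):=\sum_i\log(1+x_i),\qquad
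 L_\kappa(x):=\kappa D(x)-\sum_{i,j}\chi(z_{ij}).
\end{equation}
The following lemma replaces the rank constraint by \eqref{eq:admissible}. Its proof combines the support reduction of Motzkin and Straus \cite{MS} with the classical inequality between trace, rank and Frobenius norm.

\begin{lemma}\label{lem:freeze}
Let \(K\) be critical with \(\rank K\le r\). Put \(X=K-J\), \(x_i=x_{ii}\), and
\[
 \bar x_{ij}:=\frac{x_{ij}+x_{ji}}2,\qquad
 \rho_{ij}:=\min\left\{1,\frac{|\bar x_{ij}|}{\sqrt{x_ix_j}}\right\}.
\]
Then \(\rho\) is admissible and \(\ell(K)\le L_\kappa(x)\). If equality holds, then \(x_{ij}=z_{ij}\) for all \(i,j\).
\end{lemma}

\begin{proof}
Let \(Q(v)\) be the left side of \eqref{eq:admissible}. Among the minimizers of \(Q\) on the probability simplex, choose \(v\) with smallest support \(I\). Suppose that \(\rho_{ij}=1\) for two distinct indices \(i,j\in I\). Then \(Q\) is affine in the direction \(e_i-e_j\), hence constant on the line through \(v\) in that direction. Moving along this line gives a minimizer with smaller support, which is impossible. Thus \(\rho_{ij}^2=\bar x_{ij}^2/(x_ix_j)\) for all \(i,j\in I\).

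Consider the matrix
\[
 Y:=\left(x_{ij}\sqrt{\frac{v_iv_j}{x_ix_j}}\right)_{i,j\in I}
\]
and its symmetric part \(\bar Y\). Then \(\tr\bar Y=1\) and \(\tr\bar Y^2=Q(v)\). The quadratic form of \(\bar Y\) vanishes on \(\ker Y\), which has codimension at most \(r\) by Lemma~\ref{lem:margins}. So \(\bar Y\) has at most \(r\) positive eigenvalues. Their sum is at least \(1\), and the Cauchy--Schwarz inequality gives \(Q(v)\ge1/r\). This proves \eqref{eq:admissible}.

The function \(\chi\) is strictly convex, is strictly increasing on \([0,\infty)\), and satisfies \(\chi(-z)>\chi(z)\) for \(0<z<1\). Therefore
\[
 \frac{\chi(x_{ij})+\chi(x_{ji})}2\ge\chi(\bar x_{ij})\ge\chi(|\bar x_{ij}|)\ge\chi(z_{ij}),
\]
with equality throughout only if \(x_{ij}=x_{ji}=z_{ij}\). Summing over \(i,j\) and comparing \eqref{eq:ell} with \eqref{eq:potential} completes the proof.
\end{proof}

We now keep an admissible \(\rho\) fixed and let \(\kappa\) vary. Since \(z_{ii}=x_i\), we have \(L_\kappa(x)\to-\infty\) as \(|x|\to\infty\), for every real \(\kappa\). We may thus define
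\begin{equation}\label{eq:Phi}
 V(\kappa):=\max_{x\in[0,\infty)^n}L_\kappa(x)\quad(\kappa\in\mathbb R),
 \qquad
 \Phi(\kappa):=V(\kappa)-V_0(\kappa)\quad(\kappa\ge0).
\end{equation}
Clearly \(V(0)=0\), so \(\Phi(0)=0\). We call \(x\in[0,\infty)^n\) an \emph{equilibrium} if
\begin{equation}\label{eq:equilibrium}
 \sum_j\omega(z_{ij})=\kappa\,y(x_i)\qquad\text{for every }i.
\end{equation}
Every maximizer of \(L_\kappa\) is an equilibrium. Indeed, \eqref{eq:equilibrium} is the equation \(x_i\,\partial_iL_\kappa(x)=0\) when \(x_i>0\), and both of its sides vanish when \(x_i=0\).

\section{The scalar inequalities}

Fix \(\kappa>0\). The diagonal entries of \(K^{\calS}-J\) lie in \(\{a,b\}\), where
\[
 a:=\frac\kappa m,\qquad b:=\frac\kappa{m+1},\qquad\text{so that}\qquad
 a-b=\frac bm=\frac a{m+1}.
\]
Put \(A:=1+a\) and \(B:=1+b\), and let \(\Lambda:=(A-B)/\log(A/B)\) be their logarithmic mean. We have
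\begin{equation}\label{eq:means}
 1<B<\sqrt{AB}<\Lambda<\frac{A+B}2<A<2B.
\end{equation}
The function
\[
 f(x):=\Lambda\log\frac{1+x}{B}-(x-b),\qquad x\ge0,
\]
measures how far \(\log(1+x)\) lies above its chord through \(b\) and \(a\). It is strictly concave, positive on \((b,a)\), and negative outside \([b,a]\). Set
\[
 \Theta(x):=(1+x)f(x),
 \qquad\text{and, for }x>0,\qquad
 F(x):=\frac{f(x)}{y(x)}=\frac{\Theta(x)}x,\qquad
 H(x):=F(x)-\frac x2.
\]

\begin{lemma}\label{lem:scalar}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item We have \(\Theta(x)=c(x)(a-x)(x-b)\), where \(c\) is smooth, positive and increasing, and \(c(x)/x\) is decreasing on \((0,\infty)\). Moreover, \(c(b)<1/2\) and \(c(a)<3/4\).
\item The function \(\Theta\) is concave on \([b,\infty)\).
\item The function \(H\) is concave both in \(x\) and in \(\log x\).
\end{enumerate}
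\end{lemma}

\begin{proof}
Taking the second divided difference of \(\log q=\int_0^\infty\bigl((\tau+1)^{-1}-(\tau+q)^{-1}\bigr)\dd\tau\) at the points \(A\), \(B\) and \(1+x\) gives the factorization in (i), with
\[
 c(x)=\Lambda\int_0^\infty\frac{1+x}{(\tau+A)(\tau+B)(\tau+1+x)}\dd\tau .
\]
The integrand increases in \(x\), and it decreases in \(x\) after division by \(x\). Since \(\Theta'(b)=\Lambda-B\) and \(\Theta'(a)=\Lambda-A\), the inequalities \eqref{eq:means} give
\[
 c(b)=\frac{\Lambda-B}{A-B}<\frac12,\qquad
 c(a)=\frac{A-\Lambda}{A-B}<\frac{\sqrt A}{\sqrt A+\sqrt B}<\frac34 .
\]

For (ii), note that \(\Theta''(x)=\Lambda/(1+x)-2<0\) when \(x\ge b\).

For (iii), direct differentiation gives
\begin{equation}\label{eq:F-derivatives}
 xF'(x)=\Lambda-1-x-\frac{f(x)}x,\qquad
 x\bigl(xF'(x)\bigr)'=1-x-\frac{\Lambda}{1+x}+\frac{f(x)}x .
\end{equation}
Subtracting the first identity from the second and using \(f(x)+x=\Lambda\log(1+x)+f(0)\), we obtain
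\[
 x^2F''(x)=\Lambda\left(\frac{2\log(1+x)}x-1-\frac1{1+x}\right)+\frac{2f(0)}x .
\]
The bracket is negative by the trapezoid inequality for the convex function \(1/(1+x)\), and \(f(0)<0\). Hence \(F\) and \(H\) are concave in \(x\).

Next, \(0<f'(b)=(\Lambda-B)/B<(a-b)/2\le b/2\). Concavity of \(f\) gives \(f(x)\le b(x-b)/2\le x^2/8\) for \(x\ge b\), while \(f(x)<0\) for \(x<b\). Since also \(\Lambda/(1+x)>1-x\), the second identity in \eqref{eq:F-derivatives} yields
\[
 x\bigl(xH'(x)\bigr)'<\frac x8-\frac x2<0 .
\]
Thus \(H\) is concave in \(\log x\).
\end{proof}

In the rest of this section we assume \(m\ge2\). For \(w\in[0,b]\), let
\[
 w^*:=\frac{\kappa-w}m\in[b,a],\qquad\text{so that}\qquad
 a-w^*=\frac wm,\qquad w^*-b=\frac{b-w}m .
\]
We modify \(F\) to the left of \(b\) by setting
\[
 \Gamma(w):=
 \begin{cases}
 -c(w^*)(w^*-b),&0\le w\le b,\\
 F(w),&w\ge b.
 \end{cases}
\]
The two formulas agree at \(b\), where both vanish. By Lemma~\ref{lem:scalar}(i),
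\begin{equation}\label{eq:reflection}
 w\Gamma(w)=
 \begin{cases}
 -m\,\Theta(w^*),&0\le w\le b,\\
 \Theta(w),&w\ge b.
 \end{cases}
\end{equation}
Part (ii) of the next lemma is where the integrality of the block sizes enters. A row-by-row relaxation in a similar spirit was used for frame energies in \cite{GP}.

\begin{lemma}\label{lem:Gamma}
Let \(m\ge2\).
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If \(0<w\le\xi\), then \(H(\xi)\le\Gamma(w)-w/2\).
\item If \(w_1,\dots,w_n\ge0\) and \(\sum_jw_j=\kappa\), then \(\sum_jw_j\Gamma(w_j)\le0\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), it suffices to show that \(F\le\Gamma\) and that \(\Gamma(w)-w/2\) is nonincreasing. For \(0<w<b\), write
\[
 F(w)=-\frac{c(w)}w\,(a-w)(b-w),\qquad
 \Gamma(w)=-\frac{c(w^*)}{w^*}\,\frac{w^*}m\,(b-w).
\]
Here \(c(w)/w\ge c(w^*)/w^*\), and
\[
 a-w=\frac bm+(b-w)\ge\frac bm+\frac{b-w}{m^2}=\frac{w^*}m .
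\]
Hence \(F\le\Gamma\). On \((b,\infty)\), concavity of \(F\) gives \(\Gamma'\le F'(b)=c(b)/m<1/2\). On \((0,b)\), we use \(c'(w^*)\le c(w^*)/w^*\) and \((w^*-b)/w^*\le(a-b)/a=1/(m+1)\) to get
\[
 \Gamma'(w)=\frac{c(w^*)+c'(w^*)(w^*-b)}m
 \le\frac{c(a)}m\left(1+\frac1{m+1}\right)
 \le\frac34\cdot\frac12\cdot\frac43=\frac12 .
\]

For (ii), \eqref{eq:reflection} and Lemma~\ref{lem:scalar}(ii) show that \(w\Gamma(w)\) is convex on \([0,b]\) and concave on \([b,\infty)\). If two of the \(w_j\) lie in \((0,b)\), move them apart, keeping their sum fixed, until one reaches \(0\) or \(b\). This does not decrease \(\sum_jw_j\Gamma(w_j)\). We may therefore assume that \(N\) of the numbers are at least \(b\), and that at most one of the others is nonzero. Let \(w\in[0,b)\) be the sum of those others. Since \(\kappa=(m+1)b\), we have \(1\le N\le m+1\). By Jensen's inequality,
\[
 \sum_jw_j\Gamma(w_j)\le-m\,\Theta(w^*)+N\,\Theta\!\left(\frac{\kappa-w}N\right).
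\]
If \(N=m+1\), then \(w=0\) and both terms vanish. If \(N=m\), they cancel. If \(N\le m-1\), then \((\kappa-w)/N\ge(\kappa-a)/(m-1)=a\), and both terms are nonpositive.
\end{proof}

We can now compare two coordinates with their geometric mean.

\begin{lemma}\label{lem:two-point}
Let \(m\ge2\), \(x,x'>0\) and \(0<z\le\sqrt{xx'}\). Put \(w=\omega(z)/y(x)\) and \(w'=\omega(z)/y(x')\). Then
\[
 F(x)+F(x')-x-x'+2z\le\Gamma(w)+\Gamma(w').
\]
Equality requires \(x=x'=z\).
\end{lemma}

\begin{proof}
Let \(g=\sqrt{xx'}\) and \(\theta=y(g)\in(0,1)\). Observe that
\[
 \xi:=\frac{\omega(g)}{y(x)}=\frac{g^2+x'}{1+g}=\theta g+(1-\theta)x',
 \qquad
 \xi':=\frac{\omega(g)}{y(x')}=\theta g+(1-\theta)x .
\]
The two concavity properties of \(H\) give, in turn,
\[
 H(\xi)+H(\xi')\ge2\theta H(g)+(1-\theta)\bigl(H(x)+H(x')\bigr)\ge H(x)+H(x').
\]
Since \(w\le\xi\) and \(w'\le\xi'\), Lemma~\ref{lem:Gamma}(i) implies
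\[
 F(x)+F(x')-x-x'+2z\le\Gamma(w)+\Gamma(w')-\frac{w+w'+x+x'-4z}2 .
\]
Finally, \((1+x)(1+x')\ge(1+z)^2\), so \(\sqrt{ww'}\ge z^2/g\). Therefore
\[
 w+w'+x+x'\ge\frac{2z^2}g+2g\ge4z,
\]
with equality only if \(x=x'=g=z\).
\end{proof}

\section{Monotonicity in the diagonal parameter}

Since \(\partial_\kappa L_\kappa(x)=D(x)\), the monotonicity of \(\Phi\) will follow from a bound on \(D\). The bound holds at every equilibrium, whether or not it is a maximizer.

\begin{proposition}\label{prop:diagonal}
Let \(\rho\) be admissible, let \(\kappa>0\), and let \(x\) be an equilibrium. Then
\[
 D(x)\le V_0'(\kappa).
\]
If equality holds, then
\begin{equation}\label{eq:rigid}
 \sum_ix_i=\kappa r,\qquad
 \sum_{i,j}z_{ij}^2=\kappa^2r,\qquad
 x_i\in\{a,b\}\ \text{ and }\ z_{ij}\in\{0,x_i\}\quad\text{for all }i,j .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:V0}, \(V_0'(\kappa)\) is the value of \(D\) at the diagonal of \(K^{\calS}-J\). The entries of this diagonal are zeros of \(f\), and they sum to \(\kappa r\). Hence
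\begin{equation}\label{eq:chord}
 \Lambda\bigl(D(x)-V_0'(\kappa)\bigr)=\sum_if(x_i)+\sum_ix_i-\kappa r .
\end{equation}
Admissibility gives
\begin{equation}\label{eq:trace}
 \sum_{i,j}z_{ij}^2\ge\frac1r\Bigl(\sum_ix_i\Bigr)^2\ge2\kappa\sum_ix_i-\kappa^2r .
\end{equation}
Write \(\omega_{ij}=\omega(z_{ij})\). We have \(z_{ij}^2=\omega_{ij}(1+z_{ij})\), and \eqref{eq:equilibrium} says that \(\kappa x_i=\sum_j\omega_{ij}(1+x_i)\). Thus \eqref{eq:trace} implies
\[
 \kappa\Bigl(\sum_ix_i-\kappa r\Bigr)\le\sum_{i,j}z_{ij}^2-\kappa\sum_ix_i
 =\sum_{i,j}\omega_{ij}(z_{ij}-x_i).
\]
Inserting this in \eqref{eq:chord} and recalling that \(f(0)<0\), we get
\begin{equation}\label{eq:E}
 \kappa\Lambda\bigl(D(x)-V_0'(\kappa)\bigr)\le
 E:=\kappa\sum_{i:\,x_i>0}f(x_i)+\sum_{i,j}\omega_{ij}(z_{ij}-x_i).
\end{equation}
We claim that \(E\le0\), and that \(E=0\) forces \(x_i=x_j=z_{ij}\) whenever \(z_{ij}>0\). In the proof of this claim, double sums run over pairs with \(z_{ij}>0\). For these pairs, \(x_i\) and \(x_j\) are positive.

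\smallskip
\noindent\textbf{Case 1: \(m\ge2\).}
For \(x_i>0\), set \(w_{ij}=\omega_{ij}/y(x_i)\). By \eqref{eq:equilibrium}, we have \(\sum_jw_{ij}=\kappa\) and \(\kappa f(x_i)=\sum_j\omega_{ij}F(x_i)\). Using the symmetry of \(\omega_{ij}\), then Lemma~\ref{lem:two-point}, and then Lemma~\ref{lem:Gamma}(ii), we obtain
\[
 E=\frac12\sum_{i,j}\omega_{ij}\bigl(F(x_i)+F(x_j)-x_i-x_j+2z_{ij}\bigr)
 \le\sum_{i:\,x_i>0}y(x_i)\sum_jw_{ij}\Gamma(w_{ij})\le0 .
\]
The assertion about equality follows from Lemma~\ref{lem:two-point}.

\smallskip
\noindent\textbf{Case 2: \(m=1\).}
Now \(a=\kappa=2b\). Removing the diagonal term from \eqref{eq:equilibrium} gives
\begin{equation}\label{eq:off-diagonal}
 \sum_{j\ne i}\omega_{ij}=y(x_i)(\kappa-x_i).
\end{equation}
In particular, \(x_i\le\kappa\). We also have \(z_{ij}\le b\) for \(i\ne j\). This is clear if \(x_i,x_j\le b\). If, say, \(x_i>b\), it follows from
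\[
 \omega_{ij}\le\frac{x_i(2b-x_i)}{1+x_i}\le\frac{b^2}{1+b}=\omega(b).
\]
Let \(\sigma:=2c(b)\in(0,1)\). Since \(c(x)/x\) is decreasing, for \(x_i>0\) we have
\[
 \kappa f(x_i)=\frac{\kappa c(x_i)}{x_i}\,(x_i-b)\,y(x_i)(\kappa-x_i)
 \le\sigma(x_i-b)\sum_{j\ne i}\omega_{ij},
\]
where we used \eqref{eq:off-diagonal}. Consequently,
\begin{align*}
 E&\le\frac12\sum_{i\ne j}\omega_{ij}\bigl[\sigma(x_i+x_j-2b)-(x_i+x_j-2z_{ij})\bigr]\\
 &\le-\frac{1-\sigma}2\sum_{i\ne j}\omega_{ij}(x_i+x_j-2z_{ij}).
\end{align*}
Each factor \(x_i+x_j-2z_{ij}\) is nonnegative and vanishes only when \(x_i=x_j=z_{ij}\). This proves the claim, and with it the inequality \(D(x)\le V_0'(\kappa)\).

\smallskip
Suppose that \(D(x)=V_0'(\kappa)\). Then \(E=0\) and \eqref{eq:E} is an equality. So all \(x_i\) are positive and both inequalities in \eqref{eq:trace} are equalities, which gives the two sums in \eqref{eq:rigid}. By the claim, \(z_{ij}\in\{0,x_i\}\). If \(N_i\) is the number of indices \(j\) with \(z_{ij}>0\), then \eqref{eq:equilibrium} becomes \(x_i=\kappa/N_i\). Since \(N_i\) is an integer, \(x_i\notin(b,a)\), and so \(f(x_i)\le0\). But \(\kappa\sum_if(x_i)=E=0\). Hence every \(x_i\) is a zero of \(f\).
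\end{proof}

\begin{lemma}\label{lem:monotone}
For every admissible \(\rho\), the function \(\Phi\) is nonincreasing on \([0,\infty)\). In particular, \(\Phi\le0\).
\end{lemma}

\begin{proof}
As a maximum of affine functions of \(\kappa\), the finite function \(V\) is convex on \(\mathbb R\). Thus \(\Phi\) is locally Lipschitz on \([0,\infty)\). If \(x\) maximizes \(L_\kappa\), then
\begin{equation}\label{eq:subgradient}
 V(\kappa')\ge L_{\kappa'}(x)=V(\kappa)+(\kappa'-\kappa)D(x)\qquad\text{for all }\kappa'.
\end{equation}
At each \(\kappa>0\) where \(V\) is differentiable, it follows that \(V'(\kappa)=D(x)\). Proposition~\ref{prop:diagonal} then gives \(\Phi'(\kappa)\le0\). This holds almost everywhere, and \(\Phi(0)=0\).
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(K\) maximize \(\ell\) among positive matrices of rank at most \(r\). Define \(X\), \(x\) and \(\rho\) as in Lemma~\ref{lem:freeze}.

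\smallskip
\noindent\textbf{Step 1: every balanced partition gives a maximizer.}
By Lemmas~\ref{lem:freeze} and \ref{lem:monotone},
\begin{equation}\label{eq:chain}
 V_0(\kappa)\le\ell(K)\le L_\kappa(x)\le V(\kappa)=V_0(\kappa)+\Phi(\kappa)\le V_0(\kappa).
\end{equation}
Thus the maximum equals \(V_0(\kappa)\), and every \(K^{\calS}\) attains it.

\smallskip
\noindent\textbf{Step 2: there is no other maximizer.}
Equality holds throughout \eqref{eq:chain}. Hence \(X=(z_{ij})\), the vector \(x\) maximizes \(L_\kappa\), and \(\Phi(\kappa)=0\). By monotonicity, \(V=V_0\) on \([0,\kappa]\). Dividing \eqref{eq:subgradient} by \(\kappa'-\kappa<0\) and letting \(\kappa'\uparrow\kappa\), we get \(D(x)\ge V_0'(\kappa)\). Proposition~\ref{prop:diagonal} therefore yields \eqref{eq:rigid}.

The matrix \(X\) is symmetric, and it has rank at most \(r\) by Lemma~\ref{lem:margins}. Let \(\lambda_1,\dots,\lambda_r\) be its nonzero eigenvalues, padded with zeros if necessary. By \eqref{eq:rigid},
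\[
 \sum_{k=1}^r(\lambda_k-\kappa)^2=\tr X^2-2\kappa\tr X+\kappa^2r=0 .
\]
So \(X\) has rank \(r\) and \(X^2=\kappa X\). The relation \(x_{ij}>0\) is reflexive and symmetric. It is also transitive, because \(X^2=\kappa X\) and the entries are nonnegative. Let \(\calS\) be the set of its equivalence classes.

By \eqref{eq:rigid} and symmetry, \(X\) is constant on \(S\times S\) for each \(S\in\calS\). The rows of \(X\) sum to \(\kappa\), so this constant is \(\kappa/|S|\). It lies in \(\{a,b\}\), so \(|S|\in\{m,m+1\}\). The number of classes is \(\rank X=r\). Therefore \(\calS\) is balanced and \(K=K^{\calS}\).

Since all maximizers on \(\calV_r\) belong to \(\calM_r\), they are also the maximizers on \(\calM_r\).
\end{proof}

\section{Critical points of rank two}

For two classes, we can describe every positive critical point. Neither their number nor their block pattern depends on \(\kappa\). We use the parametrization from \cite{ZJG}, and we write \(\one_S\) for the indicator vector of \(S\subseteq[n]\).

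\begin{proposition}\label{prop:rank-two}
Let \(n\ge2\) and \(\kappa>0\). The positive critical matrices of rank two are exactly
\begin{equation}\label{eq:rank-two}
 K=\frac{n+\kappa}n\left(J+\frac{\kappa|S||T|}{|S|+|T|+\kappa}\,vv^\T\right),
 \qquad v=\frac{\one_S}{|S|}-\frac{\one_T}{|T|},
\end{equation}
where \(\{S,T\}\) is an unordered pair of disjoint nonempty subsets of \([n]\). There are \((3^n-2^{n+1}+1)/2\) of them.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:margins}, a critical matrix of rank two has the form
\[
 K=\frac{n+\kappa}n\,(J+\alpha\beta^\T),\qquad
 \alpha,\beta\ne0,\qquad \sum_i\alpha_i=\sum_i\beta_i=0 .
\]
For a positive matrix of this form, the row sums give \((R\one)_i+\alpha_i(R\beta)_i=0\), and likewise for columns. Thus \eqref{eq:critical} is equivalent to \(R\beta=0\) and \(R^\T\alpha=0\). The first of these equations reads
\begin{equation}\label{eq:row}
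 G_\beta(\alpha_i)+\frac{\kappa\beta_i}{1+\alpha_i\beta_i}=0\quad\text{for all }i,
 \qquad\text{where } G_\beta(z):=\sum_j\frac{\beta_j}{1+z\beta_j}.
\end{equation}
The second is obtained by exchanging \(\alpha\) and \(\beta\).

Assume that both equations hold. Freeze the function \(G_\beta\), and define
\[
 \varphi_\beta(z):=-\frac{G_\beta(z)}{\kappa+zG_\beta(z)}=-\frac1{z+\kappa/G_\beta(z)} .
\]
Define \(\varphi_\alpha\) in the same way. On \(I:=[\min_i\alpha_i,\max_i\alpha_i]\), all the numbers \(1+z\beta_j\) are positive, so \(\kappa+zG_\beta(z)\) is concave. By \eqref{eq:row}, its value at \(\alpha_i\) is \(\kappa/(1+\alpha_i\beta_i)>0\). Hence \(\varphi_\beta\) has no pole in \(I\), and \(\varphi_\beta(\alpha_i)=\beta_i\). Also \(\varphi_\beta(0)=\varphi_\beta(\infty)=0\).

The function \(G_\beta\) maps the upper half-plane into the lower one, so \(\varphi_\beta\) maps the upper half-plane into itself. Recall that a real rational function with this property that vanishes at infinity has the form
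\begin{equation}\label{eq:Pick}
 \sum_k\frac{\gamma_k}{\zeta_k-z},\qquad\gamma_k>0,\quad\zeta_k\in\mathbb R .
\end{equation}
In particular, \(\varphi_\beta\) is strictly increasing on \(I\). It maps \(I\) onto \([\min_i\beta_i,\max_i\beta_i]\), where \(\varphi_\alpha\) has no pole. The composition \(\varphi_\alpha\circ\varphi_\beta\) again has the form \eqref{eq:Pick}, so its third derivative is positive on \(I\). By Rolle's theorem, the scalar equation
\[
 \varphi_\alpha(\varphi_\beta(z))=z
\]
has at most three roots in \(I\). Every \(\alpha_i\) is a root, and so is \(0\). Since \(\alpha\) has entries of both signs, it takes one positive value on a set \(S\), takes one negative value on a set \(T\), and vanishes elsewhere. Applying \(\varphi_\beta\) shows that \(\beta\) has the same pattern. Both vectors have sum zero, so \(\alpha\beta^\T=\lambda vv^\T\) for some \(\lambda>0\), with \(v\) as in \eqref{eq:rank-two}.

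It remains to determine \(\lambda\). Let \(p=|S|\) and \(q=|T|\), and take \(\alpha=\lambda v\) and \(\beta=v\). For \(i\notin S\cup T\), equation \eqref{eq:row} holds automatically. For \(i\in S\), it becomes
\[
 \frac{1+\kappa/p}{1+\lambda/p^2}=\frac1{1-\lambda/(pq)},
 \qquad\text{that is,}\qquad
 \lambda=\frac{\kappa pq}{p+q+\kappa}.
\]
This value is symmetric in \(p\) and \(q\), so it also solves the equation for \(i\in T\). The resulting matrix is symmetric, and it is positive because \(\lambda<pq\). Hence it is critical. Distinct unordered pairs \(\{S,T\}\) give distinct matrices, and inclusion--exclusion shows that there are \((3^n-2^{n+1}+1)/2\) such pairs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DR}
J. Draisma and J. Rodriguez, Maximum likelihood duality for determinantal varieties, \emph{Int. Math. Res. Not.} (2014), 5648--5666.

\bibitem{FHRZ}
S. E. Fienberg, P. Hersh, A. Rinaldo and Y. Zhou, Maximum likelihood estimation in latent class models for contingency table data, in \emph{Algebraic and Geometric Methods in Statistics}, Cambridge University Press, 2010, 27--62.

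\bibitem{GP}
A. Glazyrin and J. Park, Repeated minimizers of \(p\)-frame energies, \emph{SIAM J. Discrete Math.} 34 (2020), 2411--2423.

\bibitem{HRS}
J. Hauenstein, J. I. Rodriguez and B. Sturmfels, Maximum likelihood for matrices with rank constraints, \emph{J. Algebr. Stat.} 5 (2014), 18--38.

\bibitem{KRS}
K. Kubjas, E. Robeva and B. Sturmfels, Fixed points of the EM algorithm and nonnegative rank boundaries, \emph{Ann. Statist.} 43 (2015), 422--461.

\bibitem{MS}
T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{PS}
L. Pachter and B. Sturmfels (eds.), \emph{Algebraic Statistics for Computational Biology}, Cambridge University Press, 2005.

\bibitem{Stu}
B. Sturmfels, Open problems in algebraic statistics, in \emph{Emerging Applications of Algebraic Geometry}, IMA Vol. Math. Appl. 149, Springer, 2009, 351--363.

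\bibitem{Xia}
J. Xia, The phase transition for domination in two interacting urns with power reinforcement, arXiv:2607.22438, 2026.

\bibitem{ZJG}
M. Zhu, G. Jiang and S. Gao, Solving the 100 Swiss Francs problem, \emph{Math. Comput. Sci.} 5 (2011), 195--207.

\end{thebibliography}

\end{document}
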